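\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title[The fully coupled Peierls--Nabarro model]{Existence and rigidity of dislocations in the fully coupled Peierls--Nabarro model}
\author{Claude}
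\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vectorial Peierls--Nabarro model with a misfit potential that depends on both components of the slip. On the slip plane this is a nonlocal system with a matrix kernel and no maximum principle. We treat every Poisson ratio $\nu\in(-1,1/2)$ and general periodic or double-well potentials with nondegenerate wells. We first show that Frank's rule governs existence: the energy of a dislocation is bounded below exactly when the rule holds, and has a minimizer when it holds strictly. We then prove a De Giorgi-type theorem on the whole slip plane. Every minimizing dislocation with a shortest Burgers vector deviates from a fixed straight line by $O(r^{1/2+\eps})$ over a distance $r$, and every direction occurs. No uniqueness, nondegeneracy or symmetry of the core is assumed. The proof cuts the dislocation into pieces and reassembles them in another order, so that the unknown core energy cancels. Finally, periodic minimizers are exactly one-dimensional for all potentials if and only if $\nu=0$. For each $\nu\neq0$ there is an open set of potentials for which minimizing dislocations exist and are not one-dimensional.
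\end{abstract}
\maketitle

\section{Introduction and main results}

Plastic flow in a crystal is carried by dislocations, the lines that separate the slipped part of a crystal plane from the unslipped part. The Peierls--Nabarro (PN) model resolves such a line into a core of finite width \cite{AHL}. Two linearly elastic half-spaces meet along the slip plane, and their relative displacement is penalized by a misfit potential $\gamma$. In computations for metals such as Cu and Al, $\gamma$ is the generalized stacking fault energy, a periodic function of both components of the slip \cite{XWME}.

The known existence and rigidity theorems concern cases in which the model reduces to a scalar equation. Gao, Liu and Liu \cite[Section 1.2]{GLL} pointed out that neither property was known for the coupled system. Among the problems they posed are the following.
\begin{enumerate}[(i)]
\item For which potentials do minimizing dislocations, and one-dimensional (1D) solutions, exist?
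\item Must a minimizing dislocation be straight, as the De Giorgi conjecture suggests?
\end{enumerate}
We show that the answer to (i) is given by Frank's rule. The answer to (ii) has two parts. A minimizing dislocation is always straight at large scales, with an algebraic rate. Exact 1D symmetry can fail whenever the Poisson ratio is not zero.

\subsection{The coupled system on the slip plane}
Write $p=(x,z)\in\R^2$ for a point of the slip plane and $\kappa=(\xi,k)$ for the frequency. After the elastic half-spaces are eliminated and the shear modulus is absorbed into $\gamma$, the slip $u:\R^2\to\R^2$ satisfies \cite[Section 2.1]{GLL}
\begin{equation}\label{eq:PN}
\cA u+\nabla\gamma(u)=0,
\end{equation}
where $\cA$ has the Fourier symbol
\begin{equation}\label{eq:iso}
A(\kappa)=|\kappa|\,I+\eta\,\frac{\kappa\otimes\kappa}{|\kappa|},\qquad \eta=\frac{\nu}{1-\nu}.
\end{equation}
The range $\nu\in(-1,\frac12)$ corresponds to $\eta\in(-\frac12,1)$.

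We work more generally with $u:\R^2\to\R^m$ and a Burgers vector $b\in\R^m\setminus\{0\}$. For a unit vector $n$ put $Q_n(a)=a\cdot A(n)a$. Up to a constant, this is the prelogarithmic energy of a straight dislocation with normal $n$ and Burgers vector $a$. Our assumptions are the following.
\begin{enumerate}[(A)]
\item (kernel) $\cA u(p)=\mathrm{P.V.}\int K(p-q)(u(p)-u(q))\ud q$, where $K$ is smooth away from $0$, even, homogeneous of degree $-3$, and takes values in the symmetric positive definite matrices.
\item (potential) $\gamma\in C^3(\R^m)$ has bounded second and third derivatives. Its zero set $\cW$ contains $0$ and $b$, and $\gamma\ge c\dist(\cdot,\cW)^2$ for some $c>0$. Moreover $\gamma$ is of one of two types. It is \emph{periodic} if $\cW$ is a lattice of full rank and $\gamma$ is $\cW$-periodic. It is \emph{double-well} if $\cW=\{0,b\}$ and $\nabla\gamma(u)-Mu$ is bounded for some symmetric positive definite matrix $M$.
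\item (short Burgers vector) $Q_n(b)<2Q_n(a)$ for all $a\in\cW\setminus\{0\}$ and all unit vectors $n$.
\end{enumerate}
Assumption (C) is automatic for double-well potentials. For \eqref{eq:iso} with any $\nu\in(-1,\frac12)$, Assumption (A) holds, and (C) holds whenever $b$ is a shortest vector of the lattice; see Section \ref{sec:prelim}.

Write $\Delta u=u(q)-u(p)$ and $|v|_K^2=v\cdot K(p-q)v$. The energy in a disc $B$ is
\[
E(u;B)=\frac14\iint_{\{p\in B\text{ or }q\in B\}}|\Delta u|_K^2\ud p\ud q+\int_B\gamma(u)\ud p .
\]

\begin{definition}\label{def:min}
A bounded $u\in H^{1/2}_{\rm loc}(\R^2;\R^m)$ is a global minimizer if $E(u;B)\le E(u+\varphi;B)$ for every disc $B$ and every Lipschitz $\varphi$ vanishing outside $B$. It is a single dislocation if, in addition, $u\not\equiv0$, $u\not\equiv b$ and
\begin{equation}\label{eq:twophase}
\liminf_{R\to\infty}\frac1{R^2}\int_{B_R}\dist(u,\{0,b\})\ud p=0 .
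\end{equation}
Its dislocation line is $\Gamma=\{p:|u(p)|=|u(p)-b|\}$.
\end{definition}

For periodic potentials, \eqref{eq:twophase} excludes junctions of dislocations with different Burgers vectors. For double-well potentials it holds for every global minimizer, by Lemma \ref{lem:energy}(i).

We also use the periodic setting of \cite{GLL}. Let $\Omega_L=\R\times(\R/L\Z)$. Let $\phi=b\,\phi_0(x)$, where $\phi_0$ is smooth, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. For $u=\phi+v$ with $v\in H^{1/2}(\Omega_L)$, the renormalized energy is
\[
F_L(u)=\tfrac12\langle v,\cA v\rangle+\langle v,\cA\phi\rangle+\int_{\Omega_L}\gamma(u).
\]
For a 1D profile $w=w(x)$ we put $F(w)=F_L(w)/L$.

\subsection{Previous work}
For the scalar equation with the half-Laplacian, layer solutions were constructed in \cite{CSM,PSV}, and 1D symmetry was proved in \cite{CSM,Savin,FS} in various dimensions. Straight edge dislocations in the elastic model were studied in \cite{GLLX}. If $\gamma$ depends on one component only and $\nu\in(-\frac12,\frac13)$, then \eqref{eq:PN} reduces to a scalar equation with a positive kernel. Existence and rigidity were then proved by Dong and Gao \cite{DG} and by Gao, Liu and Liu \cite{GLL}. Gao and Scott \cite{GS} treated scalar reductions for anisotropic media. These proofs use the order structure of scalar equations.

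For the coupled energy, the leading logarithmic order is well understood. Garroni and M\"uller \cite{GM} obtained the scalar line tension limit. Cacace and Garroni \cite{CG} and Conti, Garroni and M\"uller \cite{CGM} obtained the vectorial one. They found that a dislocation with a composite Burgers vector can lower its line tension by splitting into zigzag lines. This limit does not see the core, which lives at the next order.

For local Allen--Cahn systems, heteroclinic connections exist under a strict triangle inequality; see \cite{ZS}. Planar minimizers need not be 1D when there are two connections \cite{ABG,Sch}. The rigidity theorems of Fusco \cite{Fus} and of Sandier and Sternberg \cite{SS} assume nondegeneracy or uniqueness of the connections. They also use that the energy is bounded below by that of its 1D slices. For \eqref{eq:PN} this lower bound is false in general, as Theorem \ref{thm:exact} will show.

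\subsection{Main results and strategies}
A \emph{splitting} of $b$ is a chain $0=a_0,a_1,\dots,a_N=b$ in $\cW$ with $N\ge2$ and $a_i\ne a_{i-1}$. With $Q=Q_{e_1}$, Frank's rule \cite{AHL} is the inequality
\begin{equation}\label{eq:frank}
Q(b)\le\sum_{i=1}^NQ(a_i-a_{i-1}).
\end{equation}

\begin{theorem}[Existence and Frank's rule]\label{thm:frank}
Assume \textup{(A)} and \textup{(B)}, and let $L>0$.
\begin{enumerate}[(i)]
\item (lower bound) $F_L$ is bounded below if and only if \eqref{eq:frank} holds for every splitting.
\item (existence) If \eqref{eq:frank} is strict for every splitting, then $F_L$ has a minimizer.
\item (regularity) Every minimizer $u$ belongs to $C^{1,1/2}$, solves \eqref{eq:PN}, and satisfies $|u-b\one_{\{x>0\}}|\le C/|x|$.
\end{enumerate}
The same statements hold for the 1D energy $F$.
\end{theorem}

Assumption (C) makes \eqref{eq:frank} strict in every orientation. So in isotropic elasticity, every stacking fault energy satisfying (B) has 1D solutions for each shortest Burgers vector and each line direction.

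Our main result concerns the whole slip plane. It assumes neither periodicity nor monotonicity.

\begin{theorem}[Dislocations are straight at large scales]\label{thm:main}
Assume \textup{(A)--(C)}.
\begin{enumerate}[(i)]
\item (rigidity) For every single dislocation $u$ there is a unit vector $n$, called its normal, with the following property. For every $\eps>0$ there is $C$ such that
\[
|(p-q)\cdot n|\le C(1+|p-q|)^{\frac12+\eps}\qquad\text{for all }p,q\in\Gamma,
\]
and
\[
\big|u(p)-b\one_{\{p\cdot n>0\}}\big|\le\frac{C}{|p\cdot n|}\qquad\text{whenever }|p\cdot n|\ge C(1+|p|)^{\frac12+\eps}.
\]
\item (existence) Every unit vector is the normal of a single dislocation.
\end{enumerate}
\end{theorem}

For a double-well potential, part (i) applies to every global minimizer other than the two wells. Its conclusion cannot be upgraded to 1D symmetry.

\begin{theorem}[Exact symmetry for all potentials holds only at $\nu=0$]\label{thm:exact}
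Let $m=2$, let $A$ be given by \eqref{eq:iso} with $\nu\in(-1,\frac12)$, and let $b\ne0$.
\begin{enumerate}[(i)]
\item (symmetry) If $\nu=0$, then for every $\gamma$ satisfying \textup{(B)} and every $L$, the minimizers of $F_L$ are exactly the minimizers of $F$.
\item (symmetry breaking) If $\nu\ne0$, there are a potential $\gamma$ satisfying \textup{(B)} and numbers $\sigma\in(0,1)$, $L_0>0$ with the following property. For every $\tilde\gamma$ satisfying \textup{(B)} and $|\tilde\gamma-\gamma|\le\sigma\gamma$, no minimizer of $F_L$ with $L\ge L_0$ is 1D, and no single dislocation with normal $e_1$ is 1D. One can take $\gamma$ double-well, or periodic with $b$ a shortest lattice vector.
\end{enumerate}
\end{theorem}

The minimizers in (ii) exist by Theorems \ref{thm:frank} and \ref{thm:main}. The example is modelled on the composite dislocation of \cite{CG,CGM}, but we remove the intermediate wells. The line tension is then uniformly convex and splitting is unfavourable, so the loss of symmetry takes place inside the core.

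We do not claim that the potential of a particular metal lies in this open set. We also leave open the case of equality in \eqref{eq:frank} and the optimality of the exponent $\frac12$.

The difficulty in Theorem \ref{thm:main} is the following. Straightening a bend of angle $\delta$ and length $R$ gains about $\delta^2R\log R$ of line energy. It also changes the core energy, which is of order $R$ and about which nothing is known. A direct comparison therefore gives only a logarithmic rate.

We use instead a rearrangement, in the spirit of the cut-and-paste arguments of Aubry--Mather theory \cite{Ban}. We cut the dislocation at four points and put the three middle pieces back in reverse order, using translations only. The core energy of each piece is unchanged, and the cuts cost $O(R^\eps)$. What remains is the long-range interaction between the pieces, which is of order $\delta^2R$. If $\delta\ge R^{-\alpha}$ with $\alpha<\frac12$, we obtain in the limit an inequality for the rescaled shape of the line. Averaging it over cuts placed by a Poisson process gives a positive definite form, and this forces the shape to be affine.

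Section \ref{sec:prelim} collects properties of $\cA$, and Theorem \ref{thm:frank} is proved in Section \ref{sec:exist}. In Section \ref{sec:large} we show that a single dislocation is flat at large scales, without a rate. Theorems \ref{thm:main} and \ref{thm:exact} are proved in Sections \ref{sec:rigid} and \ref{sec:exact}.

\section{Preliminary analysis}\label{sec:prelim}

\subsection{The kernel}
Under (A), the symbol of $\cA$ is
\begin{equation}\label{eq:symbol}
A(\kappa)=\int_{\R^2}(1-\cos\kappa\cdot h)K(h)\ud h=\frac\pi2\int_{S^1}|\kappa\cdot\omega|\,K(\omega)\ud\omega .
\end{equation}
It is even and homogeneous of degree one, and it is smooth and positive definite away from $0$. Evaluating the last integral shows that \eqref{eq:iso} corresponds to
\[
K(h)=\frac1{2\pi|h|^3}\Big((1-\eta)I+3\eta\,\frac{h\otimes h}{|h|^2}\Big).
\]
The matrix in parentheses has eigenvalues $1-\eta$ and $1+2\eta$, so (A) holds for $\eta\in(-\frac12,1)$. In the same range, if $b$ is a shortest lattice vector, then (C) follows from
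\[
2Q_n(a)\ge2\min\{1,1+\eta\}|b|^2>\max\{1,1+\eta\}|b|^2\ge Q_n(b).
\]

\subsection{Regularity and decay}
The operator $\cA$ acts on bounded functions by duality. The following standard lemma is proved in Appendix \ref{app}.

\begin{lemma}[resolvent]\label{lem:res}
Let $M$ be symmetric positive definite. There is a matrix function $\cG$ with $|\cG(p)|\le C|p|^{-1}(1+|p|)^{-2}$ such that $v=\cG*f$ whenever $v,f\in L^\infty$ and $(\cA+M)v=f$. Convolution with $\cG$ is bounded from $L^\infty$ to $C^{1/2}$ and from $C^{1/2}$ to $C^{1,1/2}$.
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $u$ be a bounded solution of \eqref{eq:PN} in $\R^2$.
\begin{enumerate}[(i)]
\item $\|u\|_{C^{1,1/2}}\le C\|u\|_\infty$ and $|u(p)|\le C\int|u(q)|(1+|p-q|)^{-3}\ud q$, where $C$ depends only on $K$ and $\|D^2\gamma\|_\infty$.
\item If $\gamma$ is double-well, then $\|u\|_\infty\le C(K,\gamma)$.
\item There is $\eps_*>0$ such that, if $a\in\{0,b\}$ and $|u-a|\le\eps_*$ in $B_r(p)$, then $|u(p)-a|+|\nabla u(p)|\le C/r$, with $C$ independent of $p$ and $r$.
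\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:res} with $M=I$ and $f=u-\nabla\gamma(u)$, noting that $|f|\le C|u|$. The mapping properties give the first bound in (i). The second follows by iterating $|u|\le C|\cG|*|u|$, since $|\cG|*|\cG|*|\cG|\le C(1+|p|)^{-3}$. For (ii), use the matrix $M$ from (B).

For (iii), take $M=D^2\gamma(a)$, and let $v$ be $u-a$ or $\partial_iu$. Then $f=(\cA+M)v$ is bounded, and $|f|\le C\eps_*|v|$ in $B_r(p)$. Put $\varpi(q)=(1+(r-|q-p|)_+)^{-1}$. Then $|f|\le C\eps_*|v|+C'\varpi$ everywhere. Also $|\cG|*\varpi\le C\varpi$, because $\int_{|q|>t}|\cG|\le C/(1+t)$. Hence $\sup|v|/\varpi\le C\eps_*\sup|v|/\varpi+C''$, which gives (iii) for small $\eps_*$.
\end{proof}

\section{Existence of minimizers}\label{sec:exist}

For $w:\R\to\R^m$ put $N_w(t)=\int_\R Q(w(x+t)-w(x))\ud x$. On 1D profiles $\cA=A(e_1)(-\partial_{xx})^{1/2}$. Hence
\begin{equation}\label{eq:F1d}
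F(w)=\cE(w)+\int_\R\gamma(w),\qquad \cE(w)=\frac1{2\pi}\int_0^\infty\frac{N_w(t)-N_\phi(t)}{t^2}\ud t .
\end{equation}
Here $N_\phi(t)=O(t^2)$ for $t\le1$, and $N_\phi(t)=tQ(b)+O(1)$ for $t\ge1$. If $w$ is the average of $u$ in $z$, then
\[
F_L(u)=L\cE(w)+\tfrac12\langle u-w,\cA(u-w)\rangle+\int_{\Omega_L}\gamma(u).
\]
In particular $F_L$ is invariant under translations. The function $u-w$ has only frequencies with $|\kappa|\ge2\pi/L$, so (B) gives
\begin{equation}\label{eq:reduce}
F_L(u)\ge L\cE(w)+c_L\big(\|u-w\|_{H^{1/2}}^2+\|\dist(w,\cW)\|_{L^2}^2\big).
\end{equation}

Frank's rule enters through the next lemma.

\begin{lemma}\label{lem:chain}
Assume \eqref{eq:frank} for every splitting. Let $\chi:\R\to\cW$ satisfy $\chi-\phi\in L^2$. Then $N_\chi(t)\ge tQ(b)$ for all $t>0$. If moreover $N_\chi(t)\ge t(Q(b)+\sigma)$ for $1\le t\le d$, where $\sigma\in[0,1]$ and $d\ge1$, then every $w\in\phi+H^{1/2}$ satisfies
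\[
\cE(w)\ge\frac1{2\pi}\int_0^1N_w\ud t+\frac{\sigma}{2\pi}\log d-C\|w-\chi\|_{L^2}-C .
\]
\end{lemma}

\begin{proof}
Since $\cW$ is discrete, $\chi=b\one_{\{x>0\}}$ outside a set of finite measure. So for a.e.\ $x$, the sequence $\chi(x+it)$, $i\in\Z$, is a chain from $0$ to $b$ with finitely many jumps. Apply \eqref{eq:frank} to it and integrate over $x\in(0,t)$. This proves the first claim.

By the triangle inequality, $N_w^{1/2}\ge N_\chi^{1/2}-C\|w-\chi\|_{L^2}$. Hence
\[
N_w(t)\ge t\big(Q(b)+\sigma\one_{\{t\le d\}}\big)-C\sqrt t\,\|w-\chi\|_{L^2}\qquad(t\ge1).
\]
Inserting this in \eqref{eq:F1d} proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frank}]
We treat $F_L$. The proof for $F$ is the case $u=w$.

(i) Assume \eqref{eq:frank}. Apply Lemma \ref{lem:chain} with $\sigma=0$ and with $\chi(x)$ a well closest to $w(x)$. Together with \eqref{eq:reduce}, this gives
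\begin{equation}\label{eq:coercive}
F_L(u)\ge c\Big(\int_0^1N_w\ud t+\|u-w\|^2_{H^{1/2}}+\|\dist(w,\cW)\|_{L^2}^2\Big)-C .
\end{equation}
Conversely, suppose that a splitting violates \eqref{eq:frank}. Let $w(x)=\sum_i(a_i-a_{i-1})\phi_0(x-id)$ with $d$ large. Then $\int\gamma(w)\le C$, and $N_w(t)$ is at most $Ct^2$ for $t\le1$, at most $t\sum_iQ(a_i-a_{i-1})+C$ for $1\le t\le d$, and at most $tQ(b)+Cd$ for $t\ge d$. So $F(w)\le-c\log d+C\to-\infty$.

(ii) Let $u_j$ be a minimizing sequence, with averages $w_j$. The three terms in \eqref{eq:coercive} are bounded. Since $N_w(2t)\le4N_w(t)$, so is $\int_0^2N_{w_j}\ud t$. On each interval $[i,i+1)$, let $\chi_j$ be a well closest to the mean of $w_j$. Then $\|w_j-\chi_j\|_{L^2}\le C$, and the sum of the squares of the jumps of $\chi_j$ is bounded. So $\chi_j$ has a bounded number of jumps, each of bounded size.

Along a subsequence, the list of values of $\chi_j$ is fixed, and each distance between consecutive jumps either stays bounded or tends to infinity. Merge the jumps that stay at bounded distance. This changes $\chi_j$ by $O(1)$ in $L^2$. Now $\chi_j$ runs through a fixed chain $0=a_0,\dots,a_N=b$ with $a_i\ne a_{i-1}$, and its jumps are at least $d_j\to\infty$ apart.

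Suppose that $N\ge2$. Then $N_{\chi_j}(t)=t\sum_iQ(a_i-a_{i-1})$ for $t\le d_j$. By strictness and Lemma \ref{lem:chain}, $\cE(w_j)\to\infty$, which contradicts \eqref{eq:reduce}. So $N=1$, and after a translation $v_j=u_j-\phi$ is bounded in $L^2$. Since $\cA\phi\in L^2$, the definition of $F_L$ then bounds $v_j$ in $H^{1/2}$. Along a subsequence $v_j$ converges weakly and a.e. The limit gives a minimizer, by Fatou's lemma.

(iii) A minimizer $u=\phi+v$ satisfies $\cA v=-\nabla\gamma(u)-\cA\phi$. The right side is in $L^2$, so $v\in H^1$. Then the right side is in $H^1$, so $v\in H^2(\Omega_L)$. Thus $v$ is bounded and tends to $0$ uniformly as $|x|\to\infty$. Now apply Lemma \ref{lem:reg} to the periodic extension of $u$.
\end{proof}

\section{Global minimizers at large scales}\label{sec:large}

Assume (A)--(C) and put $g=\dist(\cdot,\{0,b\})$. In the periodic case let $Z=\cW$. In the double-well case let $Z$ be the sum of $\Z b$ and a sufficiently coarse lattice in $b^\perp$. In both cases there are $c_0,C_0>0$ such that
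\begin{equation}\label{eq:class}
c_0\dist(\cdot,Z)^2\le\gamma\le C_0g^2,\qquad|D^2\gamma|\le C_0,\qquad Q_n(a)-\tfrac12Q_n(b)\ge c_0|a|
\end{equation}
for all $a\in Z\setminus\{0\}$ and all $n$. The arguments of this section apply to any lattice $Z\ni b$ for which \eqref{eq:class} holds. A constant is \emph{universal} if it depends only on $K,Z,b,c_0,C_0$, and not on $\|u\|_\infty$.

We measure functions by
\[
[f]_{p,r}=r\int_{\R^2}\frac{|f(q)|^2}{(r+|q-p|)^3}\ud q .
\]
Splitting the integral at $|q-p|=sr$ gives
\begin{equation}\label{eq:split}
[f]_{p,\theta r}\le(\theta r)^{-2}\int_{B_{sr}(p)}|f|^2+8\theta s^{-3}[f]_{p,r}\qquad(0<\theta,s\le1).
\end{equation}

\subsection{Energy and density estimates}
Part (iii) of the next lemma replaces the scalar density estimates of \cite{SV}.

\begin{lemma}\label{lem:energy}
Let $u$ be a global minimizer, $a\in\{0,b\}$, $r\ge4$ and $E=E(u;B_r(p))$. The following hold with universal constants.
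\begin{enumerate}[(i)]
\item $E\le Cr\log r\,[u-a]_{p,r}$.
\item There is a smooth $f$ on $B=B_{r/2}(p)$ with
\[
\int_B|\nabla f|\le\frac{CE}{\log r},\qquad\int_B|u-f|^2\le\frac{Cr^{1/2}E}{\log r},\qquad\int_B|f-a|\le Cr^2[u-a]_{p,r}.
\]
\item There are $\eps_0,r_0>0$ such that, if $r\ge r_0$ and $[u-a]_{p,r}\le\eps_0$, then $\int_{B_1(p)}|u-a|^2\le Cr^{-1/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the centre to be $0$ and $a=0$. The case $a=b$ is the same.

(i) For $t\in[r,2r]$, let $\zeta$ be a smooth radial cutoff that is $0$ on $B_t$ and $1$ outside $B_{t+1}$. We have the identity
\[
|\Delta(\zeta u)|_K^2=\zeta(p)\zeta(q)|\Delta u|_K^2+(\zeta(p)-\zeta(q))\big(\zeta(p)|u(p)|_K^2-\zeta(q)|u(q)|_K^2\big).
\]
Comparing $u$ with $\zeta u$ therefore gives
\[
E\le C\int|u(p)|^2\,\Big|\mathrm{P.V.}\!\int(\zeta(p)-\zeta(q))K(p-q)\ud q\Big|\ud p+C\int_{B_{t+1}\setminus B_t}|u|^2 .
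\]
The inner integral is at most $C(1+\big||p|-t\big|)^{-1}$, and at most $Cr^2|p|^{-3}$ for $|p|\ge4r$. Averaging in $t$ gives (i).

(ii) Averaging with respect to $\mathrm d\ell/\ell$, we find $\ell\in[r^{1/4},r^{1/2}]$ with
\[
\ell^{-3}\int_B\int_{|q-p|\le\ell}|\Delta u|^2\ud q\ud p\le CE/\log r .
\]
Let $\bar u(p)$ be a point of $Z$ closest to $u(p)$. Since $\int_{B_r}|u-\bar u|^2\le CE$, the same bound holds for $\bar u$. Let $f$ be the mollification of $\bar u$ at scale $\ell$. As $Z$ is discrete, $|\Delta\bar u|\le C|\Delta\bar u|^2$ and $|\bar u|\le C|u|^2$. These give the first and third bounds. The second follows from $\int_B|f-\bar u|^2\le C\ell E/\log r$.

(iii) Let $\mu=[u]_{0,r}$. By (i), (ii) and the Poincar\'e--Sobolev inequality for $W^{1,1}\subset L^2$,
\[
r^{-2}\int_{B_{r/2}}|u|^2\le C\mu\,(\mu+r^{-1/2}).
\]
Use \eqref{eq:split} with $s=\frac12$ and $\theta=2^{-8}$. If $\mu\le\eps_0$ and $r\ge r_0$, we get $[u]_{0,\theta r}\le\frac12\mu$. Iterating down to the scale $r_0$ gives (iii).
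\end{proof}

\subsection{Blow-down limits}
We use the main theorem of Conti, Garroni and M\"uller \cite{CGM}. For a disc $B$, as $\eps\to0$, the functionals
\[
\frac1{\log(1/\eps)}\Big(\frac14\iint_{B\times B}|\Delta v|_K^2+\frac1\eps\int_B\dist(v,Z)^2\Big)
\]
$\Gamma$-converge in $L^1(B)$ to the lower semicontinuous envelope of
\[
E_0(v;B)=\frac1{2\pi}\int_{J_v\cap B}Q_n(v^+-v^-)\ud\mathcal H^1,\qquad v\in BV(B;Z).
\]
Here $J_v$ is the jump set and $n$ is its normal. The theorem is stated in \cite{CGM} for $Z=\Z^m$. A linear change of the unknown gives this form, since a constant factor in the potential does not affect the limit. We need only the lower bound.

Put $\cP(T;B)=E_0(b\one_T;B)$. By \eqref{eq:symbol} and (A), this anisotropic perimeter is smooth and uniformly elliptic. We also use a classical fact: the boundary of a set that locally minimizes such a perimeter in a disc is regular \cite{SSA}, and hence is a locally finite union of disjoint chords.

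\begin{proposition}\label{prop:blow}
There are universal $\eps_1,s\in(0,1)$ with the following property. For each $\eps>0$ there is $r_\eps$, depending only on $\eps$ and universal constants, such that if $u$ is a global minimizer, $r\ge r_\eps$ and $[g(u)]_{p,r}\le\eps_1$, then
\[
\int_{B_{sr}(p)}|u-b\one_\Pi|^2\le\eps r^2\qquad\text{for some half-plane }\Pi .
\]
\end{proposition}

\begin{proof}
Let $u_j$ be global minimizers for potentials $\gamma_j$ satisfying \eqref{eq:class}. Let $R=R_j\to\infty$ and $[g(u_j)]_{0,R}\le\eps_1$. We show that a subsequence of $U_j=u_j(R\,\cdot)$ converges in $L^2(B_s)$ to some $b\one_\Pi$.

\emph{Step 1: compactness.} We have $[u_j]_{0,R}\le C$, so $E(u_j;B_{2R})\le CR\log R$. For fixed $\tau>0$, the pairs with $|p-q|\ge\tau R$ contribute only $O(R)$ to this energy. By Lemma \ref{lem:energy}(ii), along a subsequence, $U_j\to U\in BV(B_1;Z)$ in $L^1(B_1)$. We may assume that the measures
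\[
\frac1{R\log R}\Big(\frac14\int|\Delta u_j|_K^2\ud q+\gamma_j(u_j)\Big)\ud p,
\]
pushed forward by $p\mapsto p/R$, converge weakly to $\lambda$. We may also assume that $|U_j-U|^2\ud p$ converges weakly to $\mu$. Lemma \ref{lem:energy}(ii) and the Poincar\'e--Sobolev inequality, applied on smaller discs, give
\begin{equation}\label{eq:defect}
\mu(B_{t/2}(p))\le C\lambda(\overline{B_t(p)})^2\qquad\text{whenever }B_t(p)\Subset B_1 .
\end{equation}

\emph{Step 2: lower bound.} Let $T_0=\{U=b\}$ and $T_1=\{U\ne0\}$. We claim that for every disc $B\Subset B_1$,
\begin{equation}\label{eq:lower}
\lambda(\overline B)\ge\tfrac12\cP(T_0;B)+\tfrac12\cP(T_1;B)+c\,|Dg(U)|(B).
\end{equation}
The right side is lower semicontinuous under $L^1$ convergence of $Z$-valued functions. So by \cite{CGM} it suffices to bound it by $E_0(U;B)$ for every such function $U$. A jump between $0$ and $b$ contributes equally to both. At any other jump, at most one of $T_0,T_1$ has a boundary, and the last inequality in \eqref{eq:class} applies.

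\emph{Step 3: upper bound.} Let $T$ be a bounded set of finite perimeter and fix $p_0\in B_1$. We claim that for a.e.\ $t$ with $D_t:=B_t(p_0)\Subset B_1$,
\begin{equation}\label{eq:upper}
\lambda(D_t)\le\cP(T;D_t)+C\int_{\partial D_t}|U-b\one_T|^2 .
\end{equation}
Let $f$ be the mollification of $\one_{RT}$ at scale $1$, and let $v=bf$. Then $\int g(v)^2+\int|\nabla v|^2\le CR$. Fix a small $\sigma>0$. We have $|\Delta f|^2\le|\Delta f|$, and $|\Delta f|$ is at most the integral of the modulus of the directional derivative along $[p,q]$. With \eqref{eq:symbol}, this gives
\[
\limsup_j\frac{E(v;RD_{t+\sigma})}{R\log R}\le\cP(T;\overline{D_{t+\sigma}}).
\]

For $t'\in[t,t+\sigma]$, let $\zeta$ be a cutoff equal to $1$ on $RD_{t'}$ and to $0$ at distance more than $1$ from it. Compare $u_j$ with $w=\zeta v+(1-\zeta)u_j$. Call a pair \emph{mixed} unless both points lie in $RD_{t'}$ or both lie at distance more than $1$ from it. On mixed pairs we use
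\[
|\Delta w|^2\le C\big(|\Delta u_j|^2+|\Delta v|^2+|\Delta\zeta|^2|u_j(p)-v(p)|^2\big),
\]
and then we average over $t'$.

A pair with $|p-q|\le\tau R$ is mixed for a fraction $O(\tau/\sigma)$ of the values of $t'$. Longer pairs contribute $O(R)$. Since $\tau$ is arbitrary, the first two terms contribute $o(R\log R)$. The potential energy of $w$ in the transition layer is $O(R/\sigma)$ on average. The third term is estimated as in Lemma \ref{lem:energy}(i). It contributes at most
\[
\frac C\sigma R\log R\int_{Y_\sigma}|U_j-b\one_T|^2+o(R\log R),\qquad Y_\sigma=\overline{D_{t+2\sigma}}\setminus D_{t-\sigma}.
\]
Hence
\[
\lambda(D_t)\le\cP(T;\overline{D_{t+\sigma}})+\frac C\sigma\int_{Y_\sigma}|U-b\one_T|^2+\frac C\sigma\,\mu(Y_\sigma).
\]
Cover $Y_\sigma$ by discs of radius $\sigma$ with bounded overlap and use \eqref{eq:defect}. This gives $\mu(Y_\sigma)\le C\lambda(Y_{5\sigma})^2$, which is $O(\sigma^2)$ for a.e.\ $t$. Letting $\sigma\to0$ proves \eqref{eq:upper}.

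\emph{Step 4: conclusion.} We first exclude the other phases by an infiltration argument; compare \cite{Leo}. Let $V(t)=\int_{B_t}g(U)^2$. Since $Z$ is discrete, $|U-b\one_{T_i}|\le Cg(U)\le C'g(U)^2$. So \eqref{eq:lower}, and \eqref{eq:upper} with $T=T_0,T_1$, give $|Dg(U)|(B_t)\le CV'(t)$ for a.e.\ $t$. The Sobolev inequality for $g(U)\one_{B_t}$ then gives $V^{1/2}\le CV'$. Since $V(1)\le8\eps_1$, we get $V(\frac12)=0$ if $\eps_1$ is small.

Thus $U=b\one_{T_0}$ in $B_{1/2}$. By \eqref{eq:lower} and \eqref{eq:upper}, $T_0$ locally minimizes $\cP$ in $B_{1/2}$, and $\lambda$ has no atoms there. Covering by small discs and using \eqref{eq:defect} gives $\mu=0$ in $B_{1/2}$. So $U_j\to U$ in $L^2_{\rm loc}(B_{1/2})$.

Finally, suppose that more than one chord of $\partial T_0$ meets $B_s$. Then two consecutive chords bound a strip of width $O(s)$ occupied by one phase. Changing the phase in the part of this strip inside $B_{1/4}$ lowers $\cP$ if $s$ is small. So $T_0$ agrees with a half-plane in $B_s$.
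\end{proof}

\subsection{Uniform flatness}
Let $u$ be a single dislocation. Put
\[
S_b=\{|u-b|<|u|\},\qquad S_0=\{|u|<|u-b|\},\qquad\chi=\one_{S_b},\qquad\rho=u-b\chi,
\]
so that $|\rho|=g(u)$. For $p\in\Gamma$ and $r\ge1$, let $\beta(p,r)$ be the least $\beta\in[0,1]$ for which some unit vector $n=n(p,r)$ satisfies
\[
\{q\in B_r(p):(q-p)\cdot n>\beta r\}\subset S_b,\qquad\{q\in B_r(p):(q-p)\cdot n<-\beta r\}\subset S_0 .
\]
Put $\beta(r)=\sup_{p\in\Gamma}\beta(p,r)$. Since $S_0$, $S_b$ and $\Gamma$ are disjoint,
\begin{equation}\label{eq:tilt}
|n(p,r)-n(p',r')|\le C(\beta(r)+\beta(r'))\qquad\text{if }B_r(p)\subset B_{r'}(p')\text{ and }r'\le8r .
\end{equation}

\begin{proposition}\label{prop:flat}
Let $u$ be a single dislocation.
\begin{enumerate}[(i)]
\item $\sup_p[\rho]_{p,r}\to0$ as $r\to\infty$ at a universal rate, and $\|u\|_{C^{1,1/2}}$ is universally bounded.
\item $\Gamma\ne\emptyset$, and $|\rho|+|\nabla u|\le C(1+\dist(\cdot,\Gamma))^{-1}$.
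\item $\beta(r)\to0$ as $r\to\infty$.
\item For every $\eps>0$ there is $C_\eps$ such that $\int_{B_r(p)}|\rho|\le C_\eps r^{1+\eps}$ for all $p$ and all $r\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\theta=s^3/16$, and let $\eps>0$ satisfy $2\theta^{-2}\eps\le\eps_1$. By Proposition \ref{prop:blow} and \eqref{eq:split}, for $r\ge r_\eps$ the bound $[\rho]_{p,r}\le2\theta^{-2}\eps$ implies the same bound at scale $\theta r$. For any $p$ and $r$, \eqref{eq:twophase} and the boundedness of $u$ give $\liminf_{i\to\infty}[\rho]_{p,\theta^{-i}r}=0$. So the bound holds for all $p$ and all $r\ge r_\eps$. Lemma \ref{lem:reg}(i) now bounds $u$.

(ii) Suppose that $B_d(p)\subset S_a$, where $a\in\{0,b\}$. For $q\in B_{d/2}(p)$ we have $[u-a]_{q,\sigma d}\le[\rho]_{q,\sigma d}+C\sigma$. This is at most $\eps_0$ if $\sigma$ is small and then $d$ is large. By Lemma \ref{lem:energy}(iii) and the Lipschitz bound, $|u-a|\le\eps_*$ in $B_{d/2}(p)$ for large $d$. Now apply Lemma \ref{lem:reg}(iii). If $\Gamma$ were empty, we could let $d\to\infty$ and get $u\equiv a$.

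(iii) By (i) and Proposition \ref{prop:blow}, $r^{-2}\int_{B_{2r}(p)}|u-b\one_\Pi|^2\to0$ uniformly in $p$, for suitable half-planes $\Pi=\Pi(p,r)$. Fix $\sigma>0$. As in (ii), Lemma \ref{lem:energy}(iii) shows that $|u-b\one_\Pi|\to0$ uniformly on the points of $B_r(p)$ at distance at least $\sigma r$ from $\partial\Pi$. If $p\in\Gamma$ and $r$ is large, it follows that $\dist(p,\partial\Pi)\le\sigma r$ and $\beta(p,r)\le2\sigma$.

(iv) If $p\in\Gamma$ and $\beta(r)\le\sigma$, then $\Gamma\cap B_r(p)$ is covered by $C_1/\sigma$ discs of radius $\sigma r$ centred on $\Gamma$, where $C_1$ is absolute. Choose $\sigma$ with $C_1\le\sigma^{-\eps}$ and iterate. For $1\le t\le r$, we find that the part of $\Gamma$ in any disc of radius $2r$ is covered by $C(r/t)^{1+\eps}$ discs of radius $t$. Now use (ii) and sum over dyadic $t$.
\end{proof}

\section{Rigidity on the whole slip plane}\label{sec:rigid}

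The main step is to improve Proposition \ref{prop:flat}(iii) to a power law.

\begin{proposition}\label{prop:rate}
Let $u$ be a single dislocation and $\alpha\in(0,\frac12)$. Then $\beta(r)\le Cr^{-\alpha}$ for all $r\ge1$.
\end{proposition}

We argue by contradiction. In Sections \ref{ss:scale} and \ref{ss:swap} we assume that $r^\alpha\beta(r)$ is unbounded.

\subsection{The limiting shape and the choice of cuts}\label{ss:scale}
There are arbitrarily large $T$ with $T^\alpha\beta(T)\ge\max\{2,\frac12\sup_{r\le T}r^\alpha\beta(r)\}$. For such a $T$, choose $R\ge T$ with $R^{-\alpha}\beta(R)\ge\frac12\sup_{r\ge T}r^{-\alpha}\beta(r)$, and put $\delta=\beta(R)$. This gives a sequence $R\to\infty$ along which
\begin{equation}\label{eq:scale}
\delta\to0,\qquad\delta\ge R^{-\alpha},\qquad\beta(r)\le4\delta\max\{(r/R)^\alpha,(R/r)^\alpha\}\quad\text{for all }r\ge1 .
\end{equation}
For each $R$ choose coordinates such that $0\in\Gamma$, $\beta(0,R)\ge\delta/2$ and $n(0,R)=e_1$. This rotates the kernel, and we pass to a subsequence along which the rotations converge.

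Sum \eqref{eq:tilt} over dyadic scales and use \eqref{eq:scale}. For every $\Lambda\ge1$ we obtain
\begin{equation}\label{eq:slab}
B_{\Lambda R}\cap\{x>C\delta\Lambda^{1+\alpha}R\}\subset S_b,\qquad B_{\Lambda R}\cap\{x<-C\delta\Lambda^{1+\alpha}R\}\subset S_0 .
\end{equation}
In the same way, for $p=(x,z)$ and $q=(x',z')$ in $\Gamma\cap B_{\Lambda R}$,
\begin{equation}\label{eq:holder}
|x-x'|\le C\delta r\big(\Lambda^\alpha+(R/r)^\alpha\big),\qquad r=1+|p-q| .
\end{equation}
Here $C$ does not depend on $\Lambda$ or $R$.

By \eqref{eq:slab}, for large $R$ each horizontal line with $|z|\le\Lambda R/2$ meets $\Gamma\cap B_{\Lambda R}$. By \eqref{eq:holder} and the Arzel\`a--Ascoli argument, there are a subsequence and a function $H:\R\to\R$ such that, for each $\Lambda$,
\begin{equation}\label{eq:conv}
\sup\Big\{\Big|\frac x{\delta R}-H\Big(\frac zR\Big)\Big|:(x,z)\in\Gamma\cap B_{\Lambda R}\Big\}\to0 .
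\end{equation}
Moreover $H(0)=0$ and
\begin{equation}\label{eq:H}
|H(y)-H(y')|\le C|y-y'|^{1-\alpha}(1+|y|+|y'|)^{2\alpha},\qquad|H(y+D)-H(y)|\le C_D(1+|y|)^\alpha
\end{equation}
for every $D>0$. \emph{The function $H$ is not affine}, since otherwise \eqref{eq:slab} and \eqref{eq:conv} would give $\beta(0,R)=o(\delta)$.

At small scales \eqref{eq:holder} allows $\Gamma$ to run horizontally. We cut only at points where it does not.

\begin{lemma}\label{lem:cuts}
For each $y\in\R$ there are points $p_*=(x_*,z_*)\in\Gamma$, with $p_*/R\to(0,y)$, that have the following property. For each $\Lambda$ and all large $R$, every $(x,z)\in\Gamma\cap B_{\Lambda R}$ satisfies
\begin{equation}\label{eq:cone}
|x-x_*|\le|z-z_*|+C,\qquad|x-x_*|\le C_\Lambda\,\delta R^\alpha(1+|z-z_*|)^{1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_*$ maximize $x-\frac1{10}|z-Ry|$ on $\Gamma\cap\overline{B_{(|y|+2)R}}$. By \eqref{eq:slab}, $p_*/R\to(0,y)$. By maximality, $x-x_*\le\frac1{10}|z-z_*|$ on $\Gamma\cap B_R(p_*)$.

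Fix $r_1$ such that $\beta(r)\le10^{-3}$ for $r\ge r_1$. Let $r_1\le r\le R$ and $n=n(p_*,r)$. Since $\Gamma$ separates $S_0$ from $S_b$, it passes within $10^{-3}r$ of both points $p_*\pm\frac r2n^\perp$. The one-sided bound then forces $|n\cdot e_2|\le\frac18$. Hence the points of $\Gamma$ at distance $r/2$ from $p_*$ satisfy $|x-x_*|\le|z-z_*|$. For points at distance at least $R/2$, this follows from \eqref{eq:slab}. This proves the first bound. The second follows from it and \eqref{eq:holder}.
\end{proof}

\subsection{The rearrangement}\label{ss:swap}
For functions on $\R$ write $\Delta f=f(y')-f(y)$ and
\[
\cB(f_1,f_2)=\iint_{\R^2}\frac{\Delta f_1\,\Delta f_2}{|y-y'|^3}\ud y\ud y' .
\]
For a continuous $G$ and an interval $I=[y_0,y_1]$, let $G_I$ be the continuous function that equals $G-G(y_0)$ on $I$ and is constant on each side of $I$. The product $\Delta(G-G_I)\,\Delta G_I$ vanishes unless an endpoint of $I$ lies between $y$ and $y'$. Since $\alpha<\frac12$, the integral $\cB(G-G_I,G_I)$ therefore converges absolutely if
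\begin{equation}\label{eq:G}
G\in C^{1-\alpha}_{\rm loc}(\R),\qquad|G(y)|\le C(1+|y|)^\alpha .
\end{equation}

\begin{lemma}[exchange inequality]\label{lem:swap}
Let $D>0$ and $G=H(\cdot+D)-H$. Then $G$ satisfies \eqref{eq:G}, and
\begin{equation}\label{eq:exchange}
\cB(G-G_I,G_I)\le\frac2D\,(\osc_IG)^2\qquad\text{for every interval $I$ with }|I|\le D/2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:H}. Let $I=[y_0,y_1]$, $y_2=y_0+D$ and $y_3=y_1+D$. Let $p_i=(x_i,z_i)$, $0\le i\le3$, be the corresponding points from Lemma \ref{lem:cuts}. We call them \emph{junctions}. Fix $\eps\in(0,1-2\alpha)$, so that $R^\eps=o(\delta^2R)$.

\emph{Step 1: the competitor.} Put
\[
P=(-2R,2R)\times(z_0,z_3),\qquad P_i=(-R,R)\times(z_{i-1},z_i)\quad(i=1,2,3),
\]
\[
\tau_1=p_3-p_1,\qquad\tau_2=p_0+p_3-p_1-p_2,\qquad\tau_3=p_0-p_2 .
\]
The horizontal components of the $\tau_i$ are $O(\delta R)$. The rectangles $P_i+\tau_i$ are stacked inside $P$ in the order $3,2,1$. The translated pieces of $\Gamma$ meet at the new junctions $p_0$, $p_3+\tau_3$, $p_0+\tau_1$ and $p_3$. Define
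\[
\hat u=\begin{cases}u(\cdot-\tau_i)&\text{on }P_i+\tau_i,\\ b\one_{\{x>0\}}&\text{on the rest of }P,\\ u&\text{outside }P.\end{cases}
\]
Define $\hat\chi$ from $\chi$ in the same way, with the value $\one_{\{x>0\}}$ on the rest of $P$, and put $\hat\rho=\hat u-b\hat\chi$.

The plane is divided into six \emph{pieces}: the three rectangles $P_i$, the left and right remainders of $P$, and the exterior of $P$. Let $\Sigma$ be the union of their boundaries, and let $\hat\Sigma$ be its analogue after the rearrangement. We obtain a Lipschitz competitor $\tilde u$ as follows. Within distance $1$ of $\hat\Sigma$, it is the mollification of $\hat u$ at scale $1$. Beyond distance $2$, it is $\hat u$. In between we interpolate with a cutoff.

\emph{Step 2: the core energy cancels.} Let $d(p)$ be the distance from $p$ to the nearest junction. Fix $\Lambda_0$ with $P\subset B_{\Lambda_0R/2}$. Use \eqref{eq:cone} on the horizontal parts of $\Sigma$ and \eqref{eq:slab} on the vertical parts. This gives
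\begin{equation}\label{eq:away}
\dist(p,\Gamma)\ge c\,d(p)-C(1+\dist(p,\Sigma))\qquad\text{in }B_{\Lambda_0R}.
\end{equation}
Write the energy as $E_{\le}+E_>$. Here $E_>$ consists of the pairs with $|p-q|>1$, and $E_\le$ consists of the other pairs and the potential. Only differences of these quantities will occur, and they are finite.

By \eqref{eq:away} and Proposition \ref{prop:flat}(ii), $|\rho|+|\nabla u|\le C/(1+d)$ within bounded distance of $\Sigma$. By \eqref{eq:cone}, $\hat\chi$ does not jump across $\hat\Sigma$, except within bounded distance of the new junctions. So, with $\hat d$ the distance to the new junctions,
\[
|\hat\rho|+|\tilde u-b\hat\chi|+|\nabla\tilde u|\le C/(1+\hat d)\qquad\text{within distance $4$ of }\hat\Sigma .
\]
The points within distance $3$ of $\Sigma$, respectively $\hat\Sigma$, therefore contribute $O(1)$ to $E_\le(u)$, respectively $E_\le(\tilde u)$. So do the two remainders, where $|\rho|+|\nabla u|\le C/R$. All other contributions cancel by translation invariance. Also $\|\tilde u-\hat u\|_{L^1}\le C\log R$. Hence
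\begin{equation}\label{eq:short}
E_\le(\tilde u)-E_\le(u)=O(1),\qquad E_>(\tilde u)-E_>(\hat u)=O(\log R).
\end{equation}

Next we claim that
\begin{equation}\label{eq:long}
E_>(\hat u)-E_>(u)=E_>(b\hat\chi)-E_>(b\chi)+O(R^\eps).
\end{equation}
We must compare the integrals of $|\Delta u|_K^2-|b\Delta\chi|_K^2$ and of $|\Delta\hat u|_K^2-|b\Delta\hat\chi|_K^2$. Pairs inside one rectangle, or inside the exterior, cancel exactly. Pairs inside one remainder contribute $O(1)$. For pairs in different pieces, the first integrand is at most $C(|\rho(p)|+|\rho(q)|)|p-q|^{-3}$ in modulus. Its integral is therefore bounded by
\begin{equation}\label{eq:cross}
C\int_{B_{\Lambda_0R}}\frac{|\rho|}{1+\dist(p,\Sigma)}\ud p+CR^2\int_{\R^2\setminus B_{\Lambda_0R}}\frac{|\rho|}{|p|^3}\ud p .
\end{equation}
The same quantity bounds the second integral. Indeed, $\hat\rho$ vanishes on the new remainders and is a translate of $\rho$ on each other piece. By \eqref{eq:away} and Proposition \ref{prop:flat}(ii),(iv),
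\[
\int_{B_{\Lambda_0R}\cap\{\dist(\cdot,\Sigma)\le t\}}|\rho|\le Ct^{1+\eps}+Ct\log R\qquad(t\ge1).
\]
Summing over dyadic $t\le CR$ bounds the first term of \eqref{eq:cross} by $CR^\eps$. The second term has the same bound, by Proposition \ref{prop:flat}(iv). This proves \eqref{eq:long}.

Minimality of $u$, together with \eqref{eq:short} and \eqref{eq:long}, now gives
\begin{equation}\label{eq:sharpmin}
E_>(b\hat\chi)-E_>(b\chi)\ge-o(\delta^2R).
\end{equation}

\emph{Step 3: the limit of the long-range energy.} Put $K_b(h)=b\cdot K(h)b$. For $p=(x,z)$ and $q=(x',z')$, let $\iota(p,q)=1$ if $(x'-x)\Delta\chi<0$, and $\iota(p,q)=0$ otherwise. We call a pair with $\iota=1$ an \emph{inversion}. Define $\hat\iota$ from $\hat\chi$ in the same way. Almost everywhere,
\[
|\Delta\chi|^2=\sgn(x'-x)\Delta\chi+2\iota .
\]
The first term has the same total for $\chi$ and $\hat\chi$. This is because $\hat\chi-\chi\in L^1$, and $K_b(h)\sgn(h\cdot e_1)\one_{\{|h|>1\}}$ is odd and integrable. Hence
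\begin{equation}\label{eq:inv}
E_>(b\hat\chi)-E_>(b\chi)=\frac12\iint_{|p-q|>1}K_b(p-q)(\hat\iota-\iota)\ud p\ud q .
\end{equation}

Fix $\Lambda\ge\Lambda_0$ and consider first the pairs with $q\notin(-\Lambda R,\Lambda R)^2$. If $\hat\iota\ne\iota$, then $p$ lies in $\{\hat\chi\ne\chi\}\subset P\cap\{|x|\le C\delta R\}$, and $\chi(q)\ne\one_{\{x'>x\}}$. By \eqref{eq:slab}, the set of such $q$ in $B_{\Lambda'R}$ has area at most $C\delta(\Lambda')^{2+\alpha}R^2$. Summing over dyadic $\Lambda'\ge\Lambda$, these pairs contribute at most $C\Lambda^{\alpha-1}\delta^2R$, with $C$ independent of $\Lambda$.

The cuts divide the square $(-\Lambda R,\Lambda R)^2$ into five horizontal bands. In the square, both points of an inversion satisfy $|x|\le C_\Lambda\delta R$. So the inversions inside a single band cancel in \eqref{eq:inv}, by translation invariance. For rows $z=Ry$ and $z'=Ry'$ in different bands, put
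\[
m_R(y,y')=\frac R{\delta^2}\iint_{|x|,|x'|<\Lambda R}K_b(p-q)\,\iota\,\one_{\{|p-q|>1\}}\ud x\ud x' .
\]
By \eqref{eq:conv}, the inversions between these rows have measure $(\frac12(\Delta H)^2+o(1))\delta^2R^2$. Hence
\[
m_R(y,y')\to c_*\frac{(\Delta H)^2}{|y-y'|^3},\qquad c_*=\lim\tfrac12K_b(e_2)>0 .
\]
A junction lies between the two rows. By the second bound in \eqref{eq:cone}, the inversions have $x$ and $x'$ in one interval of length $C_\Lambda\delta R^\alpha(1+|z-z'|)^{1-\alpha}$. So
\[
m_R(y,y')\le C_\Lambda|y-y'|^{-1-2\alpha}.
\]
The rows in different bands with $|y-y'|\le\sigma$ thus contribute at most $C_\Lambda\sigma^{1-2\alpha}$ to $\iint m_R$. We may therefore pass to the limit in this integral.

The same argument applies to $\hat\chi$, because adjacent bands were matched at their junctions. The limiting shape is now
\[
\hat H=H+G_I-G_I(\cdot-D).
\]
Divide \eqref{eq:sharpmin} by $\delta^2R$, let $R\to\infty$, and then let $\Lambda\to\infty$. We get
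\[
J:=\iint_{X}\frac{(\Delta\hat H)^2-(\Delta H)^2}{|y-y'|^3}\ud y\ud y'\ge0,
\]
where $X$ is the set of pairs separated by some $y_i$. This integral converges absolutely by \eqref{eq:H}, since $\hat H-H$ has compact support.

\emph{Step 4: rewriting $J$.} Let $\cB_\sigma$ be $\cB$ restricted to $\sigma<|y-y'|<1/\sigma$, and let $\varphi=\hat H-H$. With this truncation, the pairs outside $X$ cancel by translation invariance. So $J$ is the limit as $\sigma\to0$ of
\[
2\cB_\sigma(H,\varphi)+\cB_\sigma(\varphi,\varphi)=-2\cB_\sigma(G-G_I,G_I)-2\cB_\sigma(G_I,G_I(\cdot-D)).
\]
The integrand of the last term vanishes unless $[y_1,y_2]$ lies between $y$ and $y'$. Thus
\[
|\cB_\sigma(G_I,G_I(\cdot-D))|\le\frac{(\osc_IG)^2}{y_2-y_1}.
\]
Since $J\ge0$ and $y_2-y_1\ge D/2$, we obtain \eqref{eq:exchange}.
\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liouville}
A function $G$ satisfying \eqref{eq:G} and \eqref{eq:exchange} is constant.
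\end{lemma}

\begin{proof}
Fix an interval $I$ of length $D/2$ and put $\Psi=G_I$. For a partition of $I$ into intervals $I_1,\dots,I_N$, we have $\Psi=\sum_iG_{I_i}$ and $G_{I_i}=\Psi_{I_i}$. Summing \eqref{eq:exchange} over the partition gives
\begin{equation}\label{eq:partition}
\mathcal T(\Psi):=\sum_{i\ne l}\cB(\Psi_{I_i},\Psi_{I_l})\le-\cB(G-\Psi,\Psi)+C\sum_i|I_i|^{2-2\alpha}\le C_I .
\end{equation}
The constant $C_I$ does not depend on the partition, because $2-2\alpha>1$. We now choose the partition points by a Poisson process of intensity $\lambda$.

Suppose for a moment that $\Psi$ is Lipschitz. The integral of $|y-y'|^{-3}$ over the pairs that enclose two given points $t,t'$ equals $|t-t'|^{-1}$. So for $i\ne l$,
\[
\cB(\Psi_{I_i},\Psi_{I_l})=\int_{I_i}\int_{I_l}\frac{\Psi'(t)\Psi'(t')}{|t-t'|}\ud t'\ud t .
\]
The points $t,t'$ are separated with probability $1-e^{-\lambda|t-t'|}$. Moreover $(1-e^{-\lambda|t|})/|t|=\int_0^\lambda e^{-a|t|}\ud a$ has Fourier transform $\log(1+\lambda^2/\xi^2)$. Hence
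\begin{equation}\label{eq:poisson}
\mathbb E\,\mathcal T(\Psi)=\frac1{2\pi}\int_\R|\widehat{\Psi'}(\xi)|^2\log\Big(1+\frac{\lambda^2}{\xi^2}\Big)\ud\xi .
\end{equation}

In general, fix $\alpha'\in(\alpha,\frac12)$ and approximate $\Psi$ in $C^{1-\alpha'}(I)$ by its piecewise linear interpolants. The integrand of each term of $\mathcal T$ vanishes unless $y$ and $y'$ enclose a fixed partition point. So each term is a quadratic form bounded by $C\|\Psi\|^2_{C^{1-\alpha'}}$. Since $\mathbb EN^2<\infty$, the left side of \eqref{eq:poisson} passes to the limit. The Fourier transforms of the derivatives converge pointwise. By Fatou's lemma, \eqref{eq:poisson} holds for $\Psi$ with ``$\ge$'' in place of ``$=$''.

By \eqref{eq:partition}, the right side of \eqref{eq:poisson} stays bounded as $\lambda\to\infty$. So $\widehat{\Psi'}=0$, and $G$ is constant on $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
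If the proposition fails, Section \ref{ss:scale} gives a continuous function $H$ that is not affine. By Lemmas \ref{lem:swap} and \ref{lem:liouville}, $H(\cdot+D)-H$ is constant for every $D>0$. So $H$ is affine, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: rigidity and existence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) We may assume $\eps<\frac12$. Let $\alpha=\frac12-\eps$. By \eqref{eq:tilt} and Proposition \ref{prop:rate}, $n(p,r)$ converges as $r\to\infty$ to a vector $n$ that does not depend on $p$, and $|n(p,r)-n|\le Cr^{-\alpha}$. Take $r=1+|p-q|$ in the definition of $\beta(p,r)$. For $p\in\Gamma$ we find that
\[
q\in S_b\ \text{ if }(q-p)\cdot n>Cr^{1-\alpha},\qquad q\in S_0\ \text{ if }(q-p)\cdot n<-Cr^{1-\alpha}.
\]
This gives the first estimate. If $|p\cdot n|\ge C(1+|p|)^{1-\alpha}$ with $C$ large, it also gives $\chi(p)=\one_{\{p\cdot n>0\}}$ and $\dist(p,\Gamma)\ge|p\cdot n|/2$. The second estimate follows from Proposition \ref{prop:flat}(ii).

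(ii) The assumptions are invariant under rotations of the plane, so it suffices to obtain the normal $e_1$. We construct a global minimizer that satisfies \eqref{eq:twophase} and
\begin{equation}\label{eq:touch}
|u(0)|=|u(0)-b|,\qquad|u-b|\le|u|\quad\text{in }\{x>0\}.
\end{equation}
Such a $u$ is a single dislocation. By (i), it tends to $0$ along every ray in $\{p\cdot n<0\}$. This is compatible with \eqref{eq:touch} only if $n=e_1$.

Suppose first that $\gamma$ is double-well. Let $u_L$ minimize $F_L$. By Theorem \ref{thm:frank}(iii), the set $\{|u_L|=|u_L-b|\}$ is nonempty and compact in $\Omega_L$. Translate one of its points with largest $x$ to the origin. Then $u_L$ satisfies \eqref{eq:touch}. By Lemma \ref{lem:reg}(i),(ii), a subsequence converges in $C^1_{\rm loc}$, as $L\to\infty$, to a bounded solution $u$ satisfying \eqref{eq:touch}.

Let $\varphi$ be Lipschitz with compact support. Its periodic copies interact with energy $O(L^{-3})$ per period. So minimality of $u_L$ gives
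\[
\tfrac12\langle\varphi,\cA\varphi\rangle+\int\big(\gamma(u_L+\varphi)-\gamma(u_L)-\nabla\gamma(u_L)\cdot\varphi\big)\ge-O(L^{-3}).
\]
The left side converges to $E(u+\varphi;B)-E(u;B)$. So $u$ is a global minimizer, and \eqref{eq:twophase} holds by Lemma \ref{lem:energy}(i).

Now let $\gamma$ be periodic. Fix a double-well potential $\gamma_*$ and put $\gamma_t=\gamma+t\gamma_*$ for $0<t\le1$. Each $\gamma_t$ is double-well, so it has a single dislocation $u_t$ satisfying \eqref{eq:touch}. The $\gamma_t$ satisfy \eqref{eq:class} for the lattice $Z=\{\gamma=0\}$, with constants independent of $t$. So the bounds in Proposition \ref{prop:flat}(i) are uniform in $t$. Along a subsequence $t\to0$, the $u_t$ converge in $C^1_{\rm loc}$ to a global minimizer for $\gamma$ that satisfies \eqref{eq:twophase} and \eqref{eq:touch}.
\end{proof}

\section{Exact symmetry and its failure}\label{sec:exact}

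Put $A_0=A(e_1)$ and $A_1=\partial_kA(e_1)$. For \eqref{eq:iso},
\[
A_0=\begin{pmatrix}1+\eta&0\\0&1\end{pmatrix},\qquad A_1=\begin{pmatrix}0&\eta\\\eta&0\end{pmatrix}.
\]
We have $|A(\xi,k)-A(\xi,0)|\le C|k|$, and for $\xi\ne0$,
\begin{equation}\label{eq:expand}
A(\xi,k)-A(\xi,0)=k\sgn(\xi)A_1+o(k)\qquad\text{as }k\to0 .
\end{equation}
When $\nu\ne0$, the term linear in $k$ couples two soft modes of a core. It then favours a modulation along the line.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(i) Let $\nu=0$ and $u=\phi+v$. The difference $F_L(u)-\int_0^LF(u(\cdot,z))\ud z$ is the quadratic form in $v$ with symbol $\frac12(|\kappa|-|\xi|)$. It is nonnegative, and it vanishes only if $v$ is independent of $z$. So $\inf F_L=L\inf F$, and the two functionals have the same minimizers.

(ii) \emph{Step 1: the potential.} Since $\eta\ne0$, $A_1$ is not a multiple of $A_0$. So only finitely many $A_0$-orthonormal frames diagonalize $A_1$ or contain a multiple of $b$. Rescaling any other frame gives a basis $f_1,f_2$ with
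\[
b=f_1+f_2,\qquad f_1\cdot A_0f_2=0,\qquad f_1\cdot A_1f_2\ne0 .
\]
Let $W$ be a scalar potential satisfying (B), with zero set $\{0,1\}$ or $\Z$. Let $F_W$ be the scalar 1D energy with symbol $|\xi|$ and Burgers vector $1$. By Theorem \ref{thm:frank} and its proof, $F_W$ has a minimizer $w$, and $w'\in H^1$. By truncation in \eqref{eq:F1d} we may assume $0\le w\le1$. The equation at an extremal point then gives $0<w<1$. Since the sine transform is injective, we can fix $s\in\R$ with
\[
\omega:=\int_0^\infty|\widehat{w'}(\xi)|^2\sin(s\xi)\ud\xi\ne0 .
\]

Put $\gamma_0(v_1f_1+v_2f_2)=Q(f_1)W(v_1)+Q(f_2)W(v_2)$. The corresponding 1D energy is $Q(f_1)F_W(v_1)+Q(f_2)F_W(v_2)$. So it is minimized by
\[
u_*(x)=w(x)f_1+w(x-s)f_2 .
\]
The closure of $u_*(\R)$ contains no zero of $\gamma_0$ other than $0$ and $b$. We obtain $\gamma$ by adding nonnegative bumps at the unwanted zeros, with supports disjoint from this closure. In the double-well case these zeros are $f_1$ and $f_2$. In the periodic case they are the points of $\Z f_1+\Z f_2$ outside $\Z b+N\Z f_1$, where $N$ is so large that $b$ is a shortest vector of the latter lattice. Then $\gamma$ satisfies (B), $u_*$ still minimizes $F$, and $\gamma=\gamma_0$ near $u_*(\R)$.

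\emph{Step 2: instability.} The functions $\varphi_1=w'(x)f_1$ and $\varphi_2=w'(x-s)f_2$ solve the 1D linearized equation at $u_*$. For $k=\pm2\pi/L$ put
\[
\varphi=\varphi_1\cos kz+\varphi_2\sin kz=\mathrm{Re}(\Phi e^{ikz}),\qquad\hat\Phi=\widehat{w'}\,(f_1-ie^{-is\xi}f_2).
\]
By \eqref{eq:expand} and dominated convergence,
\begin{align*}
\frac1L\big\langle\varphi,(\cA+D^2\gamma(u_*))\varphi\big\rangle&=\frac1{4\pi}\int_\R\overline{\hat\Phi}\cdot\big(A(\xi,k)-A(\xi,0)\big)\hat\Phi\ud\xi\\
&=-\frac k\pi\,(f_1\cdot A_1f_2)\,\omega+o(k).
\end{align*}
The diagonal terms drop out at first order because $|\widehat{w'}|^2\sgn\xi$ is odd. With the right sign of $k$, this expression is negative for all $L\ge L_0$, for some $L_0$.

By Taylor's formula and compactness, there are $\eps,c>0$ such that
\[
F_L(u_*+\eps\varphi)\le L(\min F-c)\qquad\text{for }L\in[L_0,2L_0].
\]
Every $L\ge L_0$ is an integer multiple of a period in this range. So we have such a competitor for every $L\ge L_0$, and its potential energy is at most $CL$.

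\emph{Step 3: nearby potentials.} Let $|\tilde\gamma-\gamma|\le\sigma\gamma$. Passing from $\gamma$ to $\tilde\gamma$ raises the energy of the competitor by at most $C\sigma L$. The minimum $e(t)$ of the 1D energy with potential $t\gamma$ is finite and concave for $t>0$, hence continuous. The minimum for $\tilde\gamma$ is at least $e(1-\sigma)$. So for small $\sigma$, the energies with potential $\tilde\gamma$ satisfy
\begin{equation}\label{eq:gap}
\min F_L\le L(\min F-c/2)\qquad\text{for all }L\ge L_0 .
\end{equation}
Thus every minimizer of $F_L$ depends on $z$. It is not a function of an oblique variable either, because its limits as $x\to\pm\infty$ are uniform in $z$.

\emph{Step 4: the whole plane.} Suppose that a single dislocation $u$ with normal $e_1$ is 1D. Then $\Gamma$ is a nonempty union of parallel lines. By Theorem \ref{thm:main}, these lines are vertical and lie in a strip. So $u=u(x)$, and $u-\phi\in H^1(\R)$ by Proposition \ref{prop:flat}(ii).

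Let $L=L_0$. By \eqref{eq:gap} and density, there is $\psi\in C_c^\infty(\Omega_L)$ with $F_L(u+\psi)<F_L(u)$. Extend $\psi$ periodically and cut it off smoothly after $N$ periods, to get $\psi_N$. Within these periods, at distance $t\ge1$ from the two ends, $|\cA\psi_N-\cA\psi|\le Ct^{-2}$. Hence, on a large disc $B$,
\[
E(u+\psi_N;B)-E(u;B)=N\big(F_L(u+\psi)-F_L(u)\big)+O(1).
\]
This is negative for large $N$, which contradicts minimality.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:res}}\label{app}

Let $S(\kappa)=(A(\kappa)+M)^{-1}$. For $|\kappa|\le2$, the derivatives of order $l\ge0$ of $S-M^{-1}$ are $O(|\kappa|^{1-l})$. For $|\kappa|\ge1$, those of $S$ are $O(|\kappa|^{-1-l})$. Use a dyadic partition of unity. The inverse Fourier transform $\cG$ of $S$ is then a Schwartz function plus $\sum_{j\in\Z}\cG_j$, where $\cG_j$ has frequencies $|\kappa|\sim2^j$ and
\[
|\cG_j(p)|\le C\,2^{2j-|j|}(1+2^j|p|)^{-4}.
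\]
Summing gives the pointwise bound on $\cG$. Since $\|\cG_j\|_{L^1}\le C2^{-|j|}$, the mapping properties follow from the Littlewood--Paley description of H\"older spaces.

Finally, let $\vartheta$ be a mollifier. The matrix function $\Theta=(\cA+M)(\vartheta I)$ is integrable, and $\cG*\Theta=\vartheta I$ by the Fourier transform. If $v,f$ are bounded and $(\cA+M)v=f$, then $\Theta*v=\vartheta*f$. By Fubini's theorem, $\vartheta*v=\vartheta*\cG*f$. Letting $\vartheta$ tend to the Dirac mass gives $v=\cG*f$. \qed

\end{document}
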